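\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\title{Partial Breaking of $N=2$ Supersymmetry:\\
from General Rigid Models to Exact Supergravity Vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider rigid $N=2$ gauge theories broken to $N=1$ by electric and
magnetic Fayet-Iliopoulos terms, with arbitrary compact gauge group,
prepotential and hyperk\"ahler matter. We show that each of them is the flat
limit of an explicit supergravity which retains any chosen branch of $N=1$
Minkowski vacua, without corrections, at finite Planck mass. The construction
is global under a condition on the periods of the matter manifold. We also
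prove a local version for sigma models with any number of hypermultiplets,
where the breaking is due to the central charge. In both cases one hidden
multiplet is sufficient, and in general it cannot be omitted.
\end{abstract}

\section{A Flat Limit and its Gaps}

A constant in the supersymmetry current algebra allows rigid $N=2$
supersymmetry to break to $N=1$~\cite{HP}. The model of Antoniadis, Partouche
and Taylor (APT)~\cite{APT} realizes this with one vector multiplet. In
refs.~\cite{FGP,P} it was obtained as the limit $M_{Pl}\to\infty$ of a
supergravity with a hidden hypermultiplet. That result has two limitations.
\begin{enumerate}
\item It concerns one Abelian vector multiplet without charged matter.
\item For generic parameters the hidden sector breaks the remaining
supersymmetry, and the vacuum is lost at finite $M_{Pl}$.
\end{enumerate}

Both have been addressed in special cases. The flat limit was extended to many
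Abelian multiplets in ref.~\cite{ACDRT}. It was extended to $U(N)$ in
ref.~\cite{DGN}, where matter in linear representations is obtained from a
symmetric quaternionic space. In these works the hidden sector still breaks
supersymmetry for generic parameters. The exact $N=1$ vacuum behind the
one-multiplet APT model is studied in ref.~\cite{ADPS}. Further exact vacua are
known on homogeneous spaces~\cite{FGP2,FGPT,ADFL,IM}, and on c-map spaces with
arbitrary special geometry~\cite{LST}. Rigid limits of a given supergravity are
discussed in ref.~\cite{GLSTV}.

Here we solve the inverse problem. The rigid model and its vacuum are given,
and we construct a supergravity which has both. To our knowledge this has not
been done for general hyperk\"ahler matter. All theories below are classical
and have two derivatives.

The gauge theories we consider are specified by the following data.
\begin{enumerate}
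\item A compact group $G$, with adjoint scalars $z^a$, and an invariant
prepotential $\cF(z)$ with $g_{ab}=2\,\Im\cF_{ab}>0$.
\item A connected hyperk\"ahler manifold $\cH$, with metric $\gamma$ and
K\"ahler forms $\omega^x=\gamma(J^x\cdot,\cdot)$, where $J^1J^2=J^3$. It carries
real triholomorphic Killing vectors $k_I$, $I=(0,a)$. The $k_a$ generate $G$.
The vector $k_0$, which may vanish, commutes with them and describes bare
masses. The moment maps obey
\begin{equation}
\iota_{k_I}\omega^x=-d\mu^x_I,\qquad [k_I,k_J]=f_{IJ}^Kk_K,\qquad
k_I\mu^x_J=f_{IJ}^K\mu^x_K .
\label{mom}
\end{equation}
The integration constants in $\mu_a^x$ are the electric Fayet-Iliopoulos (F-I)
terms.
\item Magnetic F-I terms $m^{xa}$. These are three central elements of the Lie
algebra with $m^{xa}k_a=0$, as supersymmetry requires~\cite{PP,VW}.
\end{enumerate}
Set $z^0=1$, and write $v^\pm=v^1\pm iv^2$ for any triplet. With norms taken in
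$g$ and $\gamma$, the scalar potential is
\begin{equation}
V_0=\big|[z,\bar z]\big|^2+2|z^Ik_I|^2+\sum_x|\partial_zW^x|^2,\qquad
W^x=z^I\mu^x_I-m^{xa}\cF_a .
\label{V0}
\end{equation}
The products $m^x\cdot\mu^y=m^{xa}\mu_a^y$ are constant, because $m^{xa}k_a=0$.
The Ward identity~\cite{FGP,ACDRT,VW} says that the Hermitian square of the
fermion shifts is the matrix $V_0-c^x\sigma^x$, where
$c^x=\epsilon^{xyz}m^y\cdot\mu^z$.

Partial breaking needs $\vec c\neq0$, so we rotate to $\vec c=(0,0,c)$ with
$c>0$. Inserting $\partial_aW^x=\mu^x_a-\cF_{ab}m^{xb}$, one finds
\begin{equation}
|\partial_zW^1|^2+|\partial_zW^2|^2=|\partial_zW^\pm|^2\pm c,\qquad
c=\Im(m^-\cdot\mu^+).
\label{square}
\end{equation}
Thus $V_0-c$ is a sum of squares. The first supersymmetry is unbroken if and
only if
\begin{equation}
[z,\bar z]=0,\qquad z^Ik_I=0,\qquad \partial_aW^+=0,\qquad \partial_aW^3=0 .
\label{vac}
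\end{equation}
The last equation means $m^3=0$ and $\mu^3_a=0$. Since $c^1=c^2=0$, any model
with such a vacuum obeys, everywhere on $\cH$,
\begin{equation}
m^3=0,\qquad m^\pm\cdot\mu^3=0 .
\label{m3}
\end{equation}

The three integration constants in $\mu^x_0$ do not affect the rigid theory. We
choose a solution of eq.~(\ref{vac}) and fix them so that $W^+=W^3=0$ there.
Let $\cV$ be the set of all solutions with $W^+=W^3=0$. On any solution the full
differentials of $W^+$ and $W^3$ vanish, by eqs.~(\ref{mom}) and~(\ref{vac}).
Therefore $\cV$ contains the whole connected branch of the chosen vacuum.

Our main result is the following, with $\kappa=1/M_{Pl}$.

\medskip\noindent
{\bf Theorem 1.} {\em Take any such model with an $N=1$ vacuum, and assume that
the periods of $\vec\omega$ form a discrete subgroup of $\mathbb R^3$. There is
a family of $N=2$ supergravities, with the same vector multiplets and one more
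hypermultiplet, whose limit $\kappa\to0$ is the given model. At finite $\kappa$,
the Minkowski vacua preserving the first supersymmetry are exactly the points of
field space lying over $\cV$. At all of them the second supersymmetry is
broken.}
\medskip

The field space covers any given compact set of rigid field values once
$\kappa$ is small. The assumption on the periods holds for linear matter, for
hyperk\"ahler cones, and on a contractible neighborhood of any point of any
$\cH$.

A second mechanism of rigid partial breaking needs no vector multiplets.
Examples with one hypermultiplet were found in ref.~\cite{ADM}; see also
ref.~\cite{FKTU}. Let $\cH$ have two commuting triholomorphic Killing vectors,
and let the central charge act as $k=k_1+ik_2$. The potential is
$V_0=2|k|^2$~\cite{AGF}. The functions $c^x=4\omega^x(k_1,k_2)$ are constant,
and
\begin{equation}
V_0-c^3=2|k_2-J^3k_1|^2 .
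\end{equation}
Up to an $SU(2)$ rotation, the $N=1$ vacua are the points where
$k_2=J^3k_1\neq0$.

\medskip\noindent
{\bf Theorem 2.} {\em Let $o$ be an $N=1$ vacuum of such a sigma model, with any
number of hypermultiplets. In a neighborhood of $o$, the model is the flat limit
of supergravities with the same number of hypermultiplets and one vector
multiplet. For all small $\kappa>0$, the point $o$ is an exact $N=1$ Minkowski
vacuum.}
\medskip

The field equations and transformation laws of these theories are universal
expressions in their geometric data. By a flat limit we mean that these data,
written in canonically normalized fields, converge with all derivatives on
compact sets. The limit is the rigid model plus free decoupled multiplets, with
the constant $c$ subtracted from the potential.

\section{Supergravity and its Minimal Field Content}

We use the symplectic-covariant form of gauged $N=2$ supergravity, as given in
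ref.~\cite{ACDRT}, with $\kappa$ restored. Symplectic vectors are written
$p=(m^I,\mu_I)$, with product $\langle p,p'\rangle=m^I\mu'_I-m'^I\mu_I$. The
vector multiplets are described by a holomorphic section $Z=(X^I,F_I)$:
\begin{equation}
e^{-\kappa^2K}=i\kappa^2\langle\bar Z,Z\rangle,\qquad L=e^{\kappa^2K/2}Z,\qquad
D_aL=e^{\kappa^2K/2}(\partial_a+\kappa^2K_a)Z .
\end{equation}
The hypermultiplets span a quaternionic manifold with metric $h$ and two-forms
$\Omega^x$. Its $SO(3)$ connection $A^x$ obeys
\begin{equation}
R^x\equiv dA^x+\tfrac12\epsilon^{xyz}A^y\wedge A^z=\kappa^2\Omega^x .
\label{qk}
\end{equation}
In an $SO(3)$ frame invariant under a Killing vector $\hat k$, its moment map is
$P^x=\kappa^{-2}A^x(\hat k)$.

A gauging is a symplectic vector of generators $(\hat k^I,\hat k_I)$, with
moment maps $P^x$. Besides the usual closure and linear constraints, it must
obey the locality condition $\hat k^I\wedge\hat k_I=0$. This condition
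guarantees a duality frame in which all charges are electric, and it implies
$\langle P^x,P^y\rangle=0$. Let $\hat k_V$ and $\hat k_H$ be the components of
$\langle L,\hat k\rangle$ along the two scalar manifolds. Then
\begin{equation}
V=|\hat k_V|^2+2|\hat k_H|^2+\sum_x\left(|D\langle L,P^x\rangle|^2
-3\kappa^2|\langle L,P^x\rangle|^2\right).
\label{V}
\end{equation}

For each supersymmetry, the T-identity~\cite{CGP,ACDRT} expresses $V$ as the
square of the spin-1/2 shifts minus a positive multiple of the square of the
gravitino shift. The latter shift is proportional to
$\langle L,P^x\rangle\sigma^x$. Hence {\em the first supersymmetry is unbroken
in Minkowski space if and only if}
\begin{equation}
\langle L,P^+\rangle=\langle L,P^3\rangle=0,\qquad V=0 .
\label{crit}
\end{equation}
Such a point is stationary, since $V$ is quadratic in shifts that vanish there.
The other gravitino has mass $m_{3/2}=\kappa^2|\langle L,P^-\rangle|$. The second
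supersymmetry is broken exactly when $m_{3/2}\ne0$.

We need one more formula. In a frame with a prepotential, let $N^{IJ}$ be the
inverse of $2\,\Im F_{IJ}$. The standard identity
$N^{IJ}=K^{a\bar b}D_aL^I\overline{D_bL^J}-\kappa^2L^I\bar L^J$ gives
\begin{equation}
U(p)\equiv|D\langle L,p\rangle|^2-\kappa^2|\langle L,p\rangle|^2
=N^{IJ}(\mu_I-F_{IK}m^K)\overline{(\mu_J-F_{JM}m^M)} .
\end{equation}
The algebra that led to eq.~(\ref{square}) applies again, with $c$ replaced by
$\langle P^1,P^2\rangle=0$. Therefore
\begin{equation}
U(P^1)+U(P^2)=U(P^+)=U(P^-).
\label{U}
\end{equation}

We can now show that the hidden multiplets of Theorems 1 and 2 cannot be omitted
in general. This is expected from the content of the massive spin-3/2
multiplet~\cite{FV,P,LST}. The usual counting argument, however, takes the
scalars of the vector multiplets to be neutral. In a non-Abelian theory they
could supply the Goldstone bosons, while an $SU(2)$ F-I term splits the
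gravitino masses. The following proof covers that case too.

\medskip\noindent
{\bf Theorem 3.} {\em For any gauging, Abelian or not, electric or dyonic, an
$N=1$ Minkowski vacuum requires at least one vector multiplet and at least one
hypermultiplet.}
\medskip

Without vector multiplets, eq.~(\ref{U}) reads
$|\langle L,P^+\rangle|=|\langle L,P^-\rangle|$, so eq.~(\ref{crit}) forces
$m_{3/2}=0$.

Suppose instead that there are no hypermultiplets. Let $T_v$ be the symplectic
matrix of the gauge generator associated with a symplectic vector $v$. Put
$T=T_L$ and $u=\bar TL$. We use three standard facts; see Section 2 of
ref.~\cite{ACDRT}.
\begin{enumerate}
\item The space $\cL$ spanned by $L$ and the $D_aL$ is Lagrangian. The form
$Q(v,v')=i\langle\bar v,v'\rangle$ is negative definite on the span of the
$D_aL$, which is the $Q$-orthogonal complement of $L$ in $\cL$.
\item Every generator maps $L$ into $\cL$. Moreover $TL=0$, and $u=u^aD_aL$,
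where $u^a$ is, up to sign, the Killing vector of $\bar T$.
\item The constant vectors $P^x$ are equivariant:
$T_vP^x=-\epsilon^{xyz}\langle v,P^y\rangle P^z$.
\end{enumerate}
Assume that the first supersymmetry is unbroken. Then
$\langle L,\vec P\rangle=s\,(1,i,0)$ for some $s$. The two gaugino conditions say
that $\langle D_aL,P^+\rangle=0$, and that $u^a$ is a fixed nonzero multiple of
$K^{a\bar b}\langle\overline{D_bL},P^3\rangle$. Together with fact 3 this gives
\begin{equation}
P^+\in\cL,\qquad P^3=\nu u+\bar\nu\bar u\quad(\nu\neq0),\qquad
TP^3=isP^+,\qquad \bar TP^+=2i\bar sP^3 .
\label{alg}
\end{equation}

For any two generators,
$\langle L,T_1T_2L\rangle=-\langle T_1L,T_2L\rangle=0$. Since commutators of
generators are generators, $\langle L,T_1T_2T_3L\rangle$ is totally symmetric.
Using $TL=0$ we obtain
\begin{equation}
0=\langle L,[T,\bar T^3]L\rangle=3\langle L,\bar T^2[T,\bar T]L\rangle
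=3\langle\bar Tu,Tu\rangle .
\label{cubic}
\end{equation}
Set $v=T\bar u$. Both $Tu=[T,\bar T]L$ and $TP^3$ lie in $\cL$, so $v\in\cL$.
Also $Q(L,v)=-i\langle\bar u,\bar u\rangle=0$. Hence $Q(v,v)\le0$.
Equation~(\ref{cubic}) says that $Q(v,Tu)=0$, and so, by eq.~(\ref{alg}),
\begin{equation}
\bar\nu\,Q(v,v)=Q(v,TP^3)=-i\langle u,\bar TTP^3\rangle
=-2|s|^2\,\bar\nu\,Q(u,u).
\end{equation}
Since $Q(u,u)<0$ unless $u=0$, we must have $s=0$ or $u=0$. If $u=0$ then
$P^3=0$, so $sP^+=0$. As $P^+=0$ implies $P^1=P^2=0$, we get $s=0$ in this case
too. Thus $m_{3/2}=0$, which proves Theorem 3.

\section{Gauge Theories as Flat Limits of $N=2$ Supergravity}

To prove Theorem 1 we arrange that $\langle Z,P^+\rangle$ and
$\langle Z,P^3\rangle$ equal $W^+$ and $W^3$, up to a common factor, at every
$\kappa$. The large term responsible for the gravitino mass then appears only in
$\langle Z,P^-\rangle$.

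We begin with the hypermultiplets. Let $\Gamma$ be the group of periods of
$\vec\omega$. There is a principal $\mathbb R^3/\kappa^2\Gamma$ bundle over
$\cH$ with a connection $\theta^x$ such that $d\theta^x=\kappa^2\omega^x$.
Locally $\theta^x=db^x+\kappa^2a^x$, with $da^x=\omega^x$. We add a coordinate
$\rho>0$ and set
\begin{equation}
h=\frac{d\rho^2+\theta^x\theta^x}{\kappa^2\rho^2}+\frac{\gamma}{\rho},\qquad
A^x=\frac{\theta^x}{\rho}.
\label{h}
\end{equation}
This metric, and lifts of isometries to it, are known in differential
geometry~\cite{Fow}. We check it in our normalization. With $A^0=-d\rho/\rho$,
\begin{equation}
R^x=A^0\wedge A^x+\tfrac12\epsilon^{xyz}A^y\wedge A^z
+\frac{\kappa^2}{\rho}\,\omega^x .
\end{equation}
The right-hand side is $\kappa^2$ times the triplet $\Omega^x$ of an almost
quaternionic structure compatible with $h$. The Bianchi identity then gives
$d\Omega^x=-\epsilon^{xyz}A^y\wedge\Omega^z$. In dimension at least eight, this
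equation implies that $h$ is quaternionic K\"ahler with connection
$A^x$~\cite{Sw}. When $\cH$ is a point, $h$ is the metric of $SO(4,1)/SO(4)$. In
either case eq.~(\ref{qk}) holds.

We turn to the vector multiplets. Since $m^+$ is central and nonzero, we can
choose a real $G$-invariant linear form $\eta_a$ with
\begin{equation}
|\eta\cdot m^+|^2=2c .
\label{eta}
\end{equation}
Put $\eta_0=1/\kappa$ and take the prepotential
\begin{equation}
F(X)=(X^0)^2\cF(X^a/X^0)-\frac i4Y^2,\qquad Y=\eta_IX^I .
\label{F}
\end{equation}
The idea of adding a constant and a linear term to $\cF$ is due to
ref.~\cite{FGP}. At $X^I=z^I$ one finds
\begin{equation}
e^{-\kappa^2K}=|1+\kappa\,\eta\cdot z|^2-\kappa^2K_0,\qquad
K_0=2\,\Im\!\left[2\cF+(\bar z^a-z^a)\cF_a\right].
\label{K}
\end{equation}
Here $K_0$ is a K\"ahler potential for $g$. We restrict $z$ to the open set where
$e^{-\kappa^2K}$ and $K_{a\bar b}$ are positive. Since
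$K_{a\bar b}=g_{ab}+O(\kappa)$, this set contains any given compact set for small
$\kappa$.

Finally we specify the gauging. Define three real symplectic vectors
$p^x=(m^{xI},\hat\mu^x_I)$ by
\begin{equation}
m^{x0}=0,\qquad \hat\mu^+_I=\mu^+_I-\frac i2(\eta\cdot m^+)\,\eta_I,\qquad
\hat\mu^3_I=\mu^3_I .
\label{hatmu}
\end{equation}
The generators act on $z$ in the adjoint representation, as before. On the
hypermultiplets they act as
\begin{equation}
\hat k_I=k_I^{\rm hor}+\kappa^2\hat\mu^x_I\frac{\partial}{\partial b^x},\qquad
\hat k^I=\kappa^2m^{xI}\frac{\partial}{\partial b^x},
\label{lift}
\end{equation}
where $k^{\rm hor}_I$ is the lift of $k_I$ annihilated by the $\theta^x$. By
eq.~(\ref{mom}) these vectors preserve $\theta^x$, $\omega^x$ and $h$. Their
moment maps are $P^x=p^x/\rho$.

This gauging is consistent. The form $\eta$ vanishes on commutators, so
$\hat\mu$ is equivariant and the $\hat k_I$ close on the algebra of the $k_I$.
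The $\hat k^I$ commute with all generators and point along the center. The
prepotential is invariant, and the symplectic action is the adjoint one. Thus
the closure and linear constraints hold. For locality, $m^{xa}k_a=0$ gives
\begin{equation}
\hat k^I\wedge\hat k_I=\kappa^4\,(m^x\cdot\hat\mu^y)\,
\frac{\partial}{\partial b^x}\wedge\frac{\partial}{\partial b^y}.
\end{equation}
The $13$ and $23$ components vanish by eq.~(\ref{m3}). The $12$ component is
proportional to
\begin{equation}
\Im(m^-\cdot\hat\mu^+)=c-\tfrac12|\eta\cdot m^+|^2=0 .
\end{equation}

We now find the vacua. Since $F_a=\cF_a-\frac i2\eta_aY$, eq.~(\ref{hatmu}) gives
the exact relations
\begin{equation}
\langle Z,p^+\rangle=W^+,\qquad \langle Z,p^3\rangle=W^3,\qquad
\langle Z,p^-\rangle=W^-+i(\eta\cdot m^-)\,Y .
\label{key}
\end{equation}
From eqs.~(\ref{h}) and~(\ref{lift}),
\begin{equation}
|\hat k_H|^2=\rho^{-1}e^{\kappa^2K}|z^Ik_I|^2
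+\kappa^2\sum_x|\langle L,P^x\rangle|^2 .
\end{equation}
The moment maps therefore enter eq.~(\ref{V}) through $\sum_xU(P^x)$. By
eq.~(\ref{U}) this sum equals $U(P^+)+U(P^3)$. With
$D_aW=\partial_aW+\kappa^2K_aW$, and $z$-indices contracted with $K_{a\bar b}$,
we obtain
\begin{equation}
V=e^{\kappa^2K}\left[\big|[z,\bar z]\big|^2+\frac2\rho|z^Ik_I|^2
+\frac1{\rho^2}\sum_{x=+,3}\left(|DW^x|^2-\kappa^2|W^x|^2\right)\right].
\label{Vexact}
\end{equation}
The first two conditions in eq.~(\ref{crit}) are $W^+=W^3=0$. When they hold,
$D_aW^x=\partial_aW^x$ in eq.~(\ref{Vexact}), and $V$ is a sum of squares. It
vanishes exactly on the solutions of eq.~(\ref{vac}). So the vacua are the points
over $\cV$, with $\rho$ and $b^x$ arbitrary. In particular $\rho$ is a flat
direction, not a runaway.

The second supersymmetry is broken at each of these points. Suppose that
$\langle L,P^-\rangle$ vanished too. Then $U(P^-)=U(P^+)=0$ would give
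$\langle D_aL,P^-\rangle=0$. The real vectors $P^1,P^2$ would be symplectically
orthogonal to $\cL$ and to $\bar\cL$, and hence zero. This contradicts
$m^+\neq0$. The gravitino mass is
\begin{equation}
m_{3/2}=\frac{\kappa^2}{\rho}\,e^{\kappa^2K/2}\,
\big|W^-+i(\eta\cdot m^-)Y\big|=\frac{\kappa\sqrt{2c}}{\rho}+O(\kappa^2).
\end{equation}

It remains to take the limit. We hold $z$ and the point of $\cH$ fixed, and set
$\rho=1+\kappa\phi^0$ and $b^x=\kappa\phi^x$. Then
\begin{equation}
h=\gamma+(d\phi^0)^2+d\phi^xd\phi^x+O(\kappa),\qquad A^x=O(\kappa),\qquad
\kappa^2K_a=-\frac{\eta_a}{Y}+O(\kappa^2),
\label{lim}
\end{equation}
where $1/Y=O(\kappa)$. For the vector fields we use the basis $(Y,X^a)$, in which
$X^0=\kappa(Y-\eta_aX^a)$. In this basis
\begin{equation}
F_{YY}=-\tfrac i2+O(\kappa^2),\qquad F_{Ya}=O(\kappa),\qquad
F_{ab}=\cF_{ab}+O(\kappa),
\end{equation}
and $\kappa\,(Y,X^a)\to(1,0)$. The gauge kinetic matrix becomes block diagonal,
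with a free graviphoton along $Y$ and the rigid couplings in the other block.

In the same basis the electric generators are $\kappa\hat k_0=O(\kappa)$ and
$\hat k_a-\kappa\eta_a\hat k_0=k_a+O(\kappa)$. The magnetic ones are $O(\kappa)$.
By eqs.~(\ref{key}) and~(\ref{lim}),
$D_a\langle L,P^x\rangle\to\partial_aW^x$ for all three values of $x$. For $x=-$
this uses $\eta_a+\kappa^2K_aY=O(\kappa)$. The gaugino shifts of {\em both}
supersymmetries therefore tend to the rigid ones. The vector $\hat k_H$ tends to
$z^Ik_I$ plus a constant translation of $\phi^x$, which only shifts the free
hidden fermions. Finally, eq.~(\ref{Vexact}) tends to $V_0-c$. All these
quantities are smooth in $\kappa$ at $\kappa=0$, so their derivatives converge
too. This proves Theorem 1.

No parameter of the rigid model has been tuned. For the APT model itself,
refs.~\cite{FGP,P} keep the linear term of the prepotential fixed, and find an
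$N=1$ vacuum only for $e=0$, $\xi=2m$ in their notation. Here the corresponding
conditions are met by the choices~(\ref{eta}) and~(\ref{hatmu}), which leave no
trace in the rigid theory.

With one more hidden multiplet, {\em the vacua can be made absolute minima of
$V$.} Add to the rigid model a free neutral vector multiplet $t$, with
prepotential $it^2/4$, and apply the construction with $Y$ replaced by $Y-t$.
Put $s=\frac12-t/Y$, so that $|Y-t|^2-|t|^2=|Y|^2(s+\bar s)$. After a K\"ahler
transformation,
\begin{equation}
K=-\kappa^{-2}\log\left(s+\bar s-\kappa^2\tilde K_0\right),\qquad
\tilde K_0=\frac{K_0}{|\kappa Y|^2},\qquad \tilde W^x=\frac{W^x}{\kappa Y}.
\end{equation}
This is of no-scale form~\cite{CFKN}, and $\tilde W^x$ does not depend on $s$.
Hence $U(p^x)=\tilde K_0^{a\bar b}\,\partial_a\tilde W^x\,
\overline{\partial_b\tilde W^x}$ for $x=+,3$, and $V\ge0$ on the whole field
space.

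\section{Sigma Models as Flat Limits of $N=2$ Supergravity}

The metric~(\ref{h}) cannot be used for Theorem 2. Since
$\omega^3(k_1,k_2)\ne0$, the lifts of $k_1$ and $k_2$ would not commute. We
deform the twistor space of $\cH$ instead. Let $\dim\cH=4n$, and choose the unit
of mass so that $|k_1|=1$ at $o$. Then $\omega^x(k_1,k_2)=\delta^{x3}$.

We use two known results.
\begin{enumerate}
\item Let a rational curve in a complex manifold have normal bundle
$\mathcal O(1)^{2n}$. The nearby curves have the same normal bundle and form a
smooth family of complex dimension $4n$. This family persists, and varies
smoothly, under small deformations of the manifold~\cite{Kod}.
\item Let a complex $(2n+1)$-manifold have a holomorphic contact structure
$\ker\alpha$, preserved by an antiholomorphic involution $\tau$ without fixed
points. Consider the $\tau$-invariant rational curves that are transverse to
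$\ker\alpha$ and have normal bundle $\mathcal O(1)^{2n}$. They form a possibly
indefinite quaternionic K\"ahler manifold with nonzero scalar curvature, whose
twistor space is locally the given one~\cite{LB}. For $n=1$ this means a
self-dual Einstein space.
\end{enumerate}
In the second statement we fix the scale and sign of the metric by
eq.~(\ref{qk}). Let $\xi$ be an affine parameter on the curves, on which $\tau$
acts as $\xi\to-1/\bar\xi$. For any triplet write
$v(\xi)=\frac i2(v^++2\xi v^3-\xi^2v^-)$. The contact form is proportional to
$d\xi+A(\xi)$. Real holomorphic contact vector fields $v$ correspond to Killing
vectors. It follows that
\begin{equation}
d\alpha|_{\ker\alpha}=\kappa^2\alpha(\partial_\xi)\,\Omega(\xi),\qquad
\alpha(v)=\kappa^2\alpha(\partial_\xi)\,P(\xi).
\label{dict}
\end{equation}

\paragraph{The rigid twistor space.}
Let $\cT$ be the twistor space of $\cH$~\cite{HKLR}. It fibers over a sphere with
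coordinate $\zeta$, and the fiber at $\zeta=0$ is $(\cH,J^3)$. Let $\ell$ be the
line of the point $o$; its normal bundle is $\mathcal O(1)^{2n}$. For a function
or form $f$, let $f^*$ be the complex conjugate of its pullback by the real
structure $\tau$. The fibers carry the symplectic form $\varpi=\omega(\zeta)$,
and
\begin{equation}
\zeta^*=-1/\zeta,\qquad \varpi^*=\varpi/\zeta^2,\qquad \varpi(k,\bar k)=2\zeta .
\label{tw}
\end{equation}
Define holomorphic functions $\chi^\pm$, vanishing on $\ell$, by
$d\chi^+=-\iota_k\varpi$ and $d\chi^-=-\iota_{\bar k}\varpi$ along the fibers.
They obey $(\chi^\pm)^*=\chi^\mp/\zeta^2$.

At $o$ the vector $k$ is nonzero and of type $(0,1)$ for $J^3$. So at the point
$\zeta=0$ of $\ell$ we have $d\chi^+=0$ and $d\chi^-\neq0$. At the other finite
points of $\ell$, $d\chi^-\neq0$ by eq.~(\ref{tw}). Holomorphic bundles over a
disc are trivial, so Darboux's theorem applies with $\zeta$ as a parameter. Near
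the disc $|\zeta|\le3$ of $\ell$ it gives coordinates $(\zeta,r,p,y)$, with
$y\in\mathbb C^{2n-2}$ and $r=p=y=0$ on $\ell$, such that
\begin{equation}
\varpi=dp\wedge dr+d\beta(y),\qquad \chi^-=p,\qquad
\chi^+=\zeta^2p-2\zeta r+w(\zeta,p,y).
\label{darboux}
\end{equation}
Here $\beta(y)=\sum_{j=1}^{n-1}y_j\,dy_{j+n-1}$. The function $w$ is independent
of $r$ because $\partial_r\chi^+=-\varpi(k,\bar k)$. It vanishes on $\ell$, and
$dw=0$ at the origin.

\paragraph{A contact form on one patch.}
In these coordinates set
\begin{equation}
\alpha=d\zeta+\kappa(dr-p\,d\zeta)+\kappa^2\beta .
\label{alpha}
\end{equation}
This is a contact form for $\kappa\neq0$. Let $v_w$ be the vector along $y$ with
$\iota_{v_w}d\beta=-d_yw$, and define
\begin{align}
v^-&=\partial_r,\nonumber\\
v^+&=-\kappa w_p\,\partial_\zeta+(2\zeta+\kappa w_\zeta)\,\partial_p+v_w
+\left[\zeta^2+\kappa w+(1-\kappa p)w_p-\kappa\beta(v_w)\right]\partial_r .
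\label{vpm}
\end{align}
Substitution gives
\begin{equation}
\alpha(v^-)=\kappa,\qquad \alpha(v^+)=\kappa(\zeta^2+\kappa w),\qquad
\iota_{v^\pm}d\alpha=-d[\alpha(v^\pm)] .
\label{ham}
\end{equation}
Thus $v^\pm$ preserve $\alpha$. They commute, since nothing depends on $r$. At
$\kappa=0$ they are the Hamiltonian vector fields of $\chi^\pm$. For every
$\kappa$, $v^+$ vanishes at the origin.

\paragraph{A normal form on the equator.}
To glue this patch to its complex conjugate, we need coordinates in which
$\alpha$ and $v^\pm$ are manifestly compatible with a real structure. We work
near the annulus $1/3<|\zeta|<3$ of $\ell$, with $\kappa$ small. Let
$\lambda=(\zeta^2+\kappa w)^{1/2}$ be the root close to $\zeta$. Solving for
$\zeta$ gives $\zeta=\lambda-\kappa u(\lambda,p,y;\kappa)$, where $u$ is
holomorphic and equals $w/2\lambda$ at $\kappa=0$. Then
\begin{equation}
\alpha=d\lambda+\kappa\left[d(r-u+\kappa pu)-p\,d\lambda\right]
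+\kappa^2\left[\beta(y)-u\,dp\right].
\label{alpha2}
\end{equation}
At fixed $\lambda$, the last bracket is the Poincar\'e-Cartan form of a
mechanical system with time $p$ and Hamiltonian $u$. Let $\tilde y$ be the value
of $y$ at time $p=0$ on the trajectory through $(p,y)$. Then
$\beta(y)-u\,dp-\beta(\tilde y)$ is closed at fixed $\lambda$.

Consider first $\kappa=0$, and put $\tilde r=r-u$ and $\tilde p=p$.
Equation~(\ref{darboux}) becomes
\begin{equation}
\varpi=d\tilde p\wedge d\tilde r+d\beta(\tilde y),\qquad \chi^-=\tilde p,\qquad
\chi^+=\lambda^2\tilde p-2\lambda\tilde r .
\end{equation}
The relations $(\chi^\pm)^*=\chi^\mp/\lambda^2$ now show that $\tau$ has the form
\begin{equation}
\lambda^*=-\frac1\lambda,\qquad \tilde r^*=\frac{\tilde r}{\lambda^2},\qquad
\tilde p^*=\tilde p-\frac{2\tilde r}{\lambda},\qquad
\tilde y^*=\varphi(\lambda,\tilde y).
\label{tau}
\end{equation}
The last equation holds because $\tilde y$, and therefore $\tilde y^*$, Poisson
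commutes with both $\chi^\pm$. Also $\varphi(\lambda,0)=0$, since $\ell$ is real.

From $\varpi^*=\varpi/\lambda^2$ it follows that
$\beta(\tilde y)-\lambda^2\beta(\tilde y)^*$ is closed at fixed $\lambda$. Define
\begin{equation}
\vartheta=\tfrac12\left[\beta(\tilde y)+\lambda^2\beta(\tilde y)^*\right].
\end{equation}
This is a one-form in the variables $(\lambda,\tilde y)$ only. It vanishes at
$\tilde y=0$ and obeys $\vartheta^*=\vartheta/\lambda^2$.

Now let $\kappa\ne0$, and keep the same expression for $\vartheta$. By the
Poincar\'e lemma at fixed $\lambda$,
\begin{equation}
\beta(y)-u\,dp=\vartheta+dS+B\,d\lambda ,
\end{equation}
with $S$ and $B$ holomorphic in $(\lambda,p,y,\kappa)$. We normalize $S=0$ on
$\ell$. Pulling the equation back to $\ell$ shows that $B=0$ there too. Define
\begin{equation}
\tilde r=r-u+\kappa(pu+S),\qquad \tilde p=p-\kappa B .
\label{tilde}
\end{equation}
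For small $\kappa$, $(\lambda,\tilde r,\tilde p,\tilde y)$ are coordinates,
because they are so at $\kappa=0$. Equation~(\ref{alpha2}) becomes
\begin{equation}
\alpha=d\lambda+\kappa(d\tilde r-\tilde p\,d\lambda)+\kappa^2\vartheta .
\label{normal}
\end{equation}
A contact vector field $v$ is determined by the function $\alpha(v)$. So
eq.~(\ref{ham}) gives $v^-=\partial_{\tilde r}$ and
$v^+=\lambda^2\partial_{\tilde r}+2\lambda\,\partial_{\tilde p}$.

For every real $\kappa$ we now {\em define} $\tau$ by eq.~(\ref{tau}).
Substitution in eq.~(\ref{normal}) gives $\alpha^*=\alpha/\lambda^2$. Moreover
$\tau$ exchanges $v^+$ and $v^-$. Indeed, it does so at $\kappa=0$, and in these
coordinates neither $\tau$ nor $v^\pm$ depends on $\kappa$.

\paragraph{The quaternionic metric.}
Take a thin $\tau$-invariant neighborhood of the annulus $1/2<|\lambda|<2$ in the
new coordinates. Attach to it a thin neighborhood of the disc $|\zeta|<2/3$, by
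the change of variables just constructed. Attach the complex conjugate of this
second neighborhood by the same map followed by $\tau$.

The result is a complex manifold $\cT_\kappa$, depending smoothly on $\kappa$,
and $\cT_0$ is a neighborhood of $\ell$ in $\cT$. It has a real structure without
fixed points. For $\kappa\neq0$ it also has a real contact structure, and two
commuting contact vector fields $v^\pm$ exchanged by $\tau$.

On $\ell$ the change of variables is $\lambda=\zeta$,
$\tilde r=\tilde p=\tilde y=0$. So $\ell$ is a real rational curve in every
$\cT_\kappa$, and $\alpha|_\ell=d\zeta$. The two results quoted above now give a
quaternionic metric $h_\kappa$ with two commuting Killing vectors. We write
$\hat k=\hat k_1+i\hat k_2$ for the combination that corresponds to $v^+$. We
label each real curve by its intersection with $\zeta=0$. This places $h_\kappa$
on a fixed neighborhood of $o$ in $\cH$. We choose the parameter $\xi$ smoothly,
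equal to $\zeta$ on $\ell$ and at $\kappa=0$.

From eq.~(\ref{alpha}),
\begin{equation}
\kappa^{-2}d\alpha|_{\ker\alpha}
=\frac{dp\wedge(dr+\kappa\beta)}{1-\kappa p}+d\beta .
\end{equation}
This is smooth at $\kappa=0$, where it equals $\varpi$ and $\ker\alpha$ is
tangent to the fibers. By eq.~(\ref{dict}), $\Omega^x\to\omega^x$ smoothly. A
triplet of K\"ahler forms determines its metric algebraically, so
$h_\kappa\to\gamma$. In particular $h_\kappa$ is positive definite for small
$\kappa$. Likewise $\hat k\to k$, by eq.~(\ref{vpm}).

\paragraph{The vacuum.}
Let $P^x=P_1^x+iP_2^x$ be the moment map of $\hat k$. On $\ell$ we have
$\alpha(v^+)=\kappa\zeta^2$. By eq.~(\ref{dict}), at the point $o$,
\begin{equation}
P^+=P^3=0,\qquad P^-=2i/\kappa .
\label{Po}
\end{equation}
That is, $\vec P_1=(0,-1,0)/\kappa$ and $\vec P_2=(1,0,0)/\kappa$. Since $v^+$
vanishes at the origin, $\hat k$ is of type $(0,1)$ at $o$, so
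$\hat k_2=J^3\hat k_1$ there. Evaluating eq.~(\ref{qk}) on the two commuting
vectors gives
$\Omega^x(\hat k_1,\hat k_2)=\kappa^2\epsilon^{xyz}P_1^yP_2^z$. Hence
$|\hat k_1|=|\hat k_2|=1$ at $o$.

We gauge $\hat k_1$ and $\hat k_2$ electrically, using the section without
prepotential of ref.~\cite{FGP2}:
\begin{equation}
X^I=(1,i),\qquad F_I=\frac{s}{2\kappa^2}(-i,1),\qquad e^{-\kappa^2K}=s+\bar s .
\end{equation}
Equation~(\ref{V}) becomes
\begin{equation}
V=\frac{2}{s+\bar s}\Big(|\hat k|^2-\kappa^2\sum_x|P^x|^2\Big).
\end{equation}
At $o$ both terms in the bracket equal $2$. Together with eq.~(\ref{Po}), this is
the criterion~(\ref{crit}). The mass $m_{3/2}=2\kappa/\sqrt{s+\bar s}$ is
nonzero, so exactly one supersymmetry survives.

For the flat limit put $s=\frac12+\kappa\phi$. Then $\phi$ becomes a free
canonical field, and both gauge couplings are $O(\kappa)$. The covariant
derivative of $\kappa P^x$ is $-\kappa\,\iota_{\hat k}\Omega^x=O(\kappa)$, so
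$\kappa^2\sum_x|P^x|^2\to2$ on the whole neighborhood. Therefore $\hat k_H\to k$
and $V\to2|k|^2-4=V_0-c^3$. This proves Theorem 2.

For $n=1$ the theorem should be compared with ref.~\cite{ADPS}, which finds
Minkowski partial breaking only on $SO(4,1)/SO(4)$. That analysis uses
Calderbank-Pedersen coordinates, two of which are functions of the ratios of the
products $\vec P_i\cdot\vec P_j$. At our vacuum,
$\vec P\cdot\vec P=P^+P^-+(P^3)^2$ vanishes to second order. Those ratios are
then stationary at $o$, so that coordinate system does not cover the vacuum.

\section{Conclusions}

The supergravity origin of the APT model extends to gauge theories with any
compact group, any prepotential and any hyperk\"ahler matter.
Equations~(\ref{h}), (\ref{F}) and~(\ref{lift}) give the parent theory in closed
form. Its $N=1$ superpotential is the rigid one, so an entire branch of rigid
vacua survives unchanged at finite Planck mass. Sigma models that break
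supersymmetry through their central charge also have parent theories with exact
$N=1$ vacua.

The first construction needs one hidden hypermultiplet and the second one hidden
vector multiplet. By Theorem 3, the hypermultiplet cannot be removed for rigid
models without matter, and the vector multiplet can never be removed.

The second construction is local in field space, and we have not shown that it
preserves a whole branch of vacua. We have also not treated models that combine
the two mechanisms, or imposed charge quantization.

\end{document}
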